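\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\W}{W_0^{1,p}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\wI}{\widetilde{I}_{\lambda}}
\newcommand{\lz}{\lambda_a^0}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}

\title{Sharp thresholds for subhomogeneous indefinite $p$-Laplace equations\\ in the supercritical spectral interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
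\maketitle

\begin{abstract}
We consider nonnegative solutions of $-\Delta_p u=\lambda u^{p-1}+a(x)u^{q-1}$ in a bounded domain $\Omega$ which vanish on $\partial\Omega$ and are positive in $\{a>0\}$. Here $1<q<p$, and $a$ is continuous and changes sign. Let $\Lambda$ be the supremum of those $\lambda$ for which such solutions exist, and let $\lambda^*$ be the limit value of the Nehari manifold method. Bobkov and Tanaka gave conditions under which $\Lambda>\lambda^*$, found a second nonnegative solution for $\lambda\in(\lambda^*,\Lambda^*)$, where $\Lambda^*$ is a threshold for local minimizers, and asked whether $\Lambda^*=\Lambda$. We prove that $\Lambda^*=\min\{\Lambda,\lz\}$ whenever $\Lambda>\lambda^*$, where $\lz$ is the first eigenvalue of the set $\{a=0\}$. On all of $(\lambda^*,\Lambda^*)$ there are two ordered solutions, both positive in $\{a>0\}$. In every domain it can happen that $\Lambda^*<\Lambda$ and that multiplicity is lost exactly at $\Lambda^*$. We also find the optimal ranges of exponents in the resonant case $\intO a\varphi^q\,dx=0$, where $\varphi$ is the first eigenfunction. Namely, $\Lambda>\lambda^*$ for \emph{all} such weights if and only if $p>2q$, and for \emph{some} such weight if and only if an explicit algebraic inequality fails, which it does for all $p\ge q+1$ and for some $p<2$. For $p=2q$, the attainability of the least energy at $\lambda^*$ depends on the weight.
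\end{abstract}

\section{Introduction}\label{sec:intro}

This work is concerned with the problem
\begin{equation}\label{eq:P}
\tag{$P_\lambda$}
\left\{
\begin{aligned}
-\Delta_p u&=\lambda|u|^{p-2}u+a(x)|u|^{q-2}u &&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $1<q<p$, $\lambda\in\mathbb{R}$, and $\Omega\subset\mathbb{R}^N$, $N\ge1$, is a bounded domain, of class $C^2$ if $N\ge2$. By a \emph{weight} we always mean a sign-changing function $a\in C(\oO)$. The subsets of $\Omega$ on which $a$ is positive, negative, and zero are denoted by $\Omega_a^+$, $\Omega_a^-$, and $\Omega_a^0$. We write $\W=\W(\Omega)$, $u_+=\max\{u,0\}$, and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. Nonnegative weak solutions of \eqref{eq:P} are the critical points in $\W$ of
\[
\wI(u):=\frac1p\|\nabla u\|_p^p-\frac\lambda p\|u_+\|_p^p-\frac1q\intO au_+^q\,dx .
\]
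Since $q<p$, a nonzero nonnegative solution can vanish on an open set (a dead core), and even on whole components of $\Omega_a^+$, see \cite{BPT,KQU}. It is convenient to have a name for solutions which do not vanish in $\Omega_a^+$.

\begin{definition}
A solution $u$ of \eqref{eq:P} is \emph{admissible} if $u\ge0$ in $\Omega$ and $u>0$ in $\Omega_a^+$.
\end{definition}

\subsection{Known behavior in the supercritical spectral interval}

Let $\lambda_1$ be the first Dirichlet eigenvalue of the $p$-Laplacian in $\Omega$, and let $\varphi>0$ be its eigenfunction with $\|\nabla\varphi\|_p=1$. Put $E_\lambda(u):=\|\nabla u\|_p^p-\lambda\|u\|_p^p$ and
\begin{align*}
\lambda^*&:=\inf\Big\{\|\nabla u\|_p^p:\ u\in\W,\ \|u\|_p=1,\ \intO a|u|^q\,dx\ge0\Big\},\\
M(\lambda)&:=\inf\Big\{\wI(|u|):\ u\in\W\setminus\{0\},\ E_\lambda(u)=\intO a|u|^q\,dx\Big\},\\
\Lambda&:=\sup\{\lambda:\ \eqref{eq:P}\text{ has an admissible solution}\}.
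\end{align*}
One has $\lambda_1\le\lambda^*\le\Lambda<+\infty$, and $\lambda^*=\lambda_1$ if and only if $\intO a\varphi^q\,dx\ge0$. The Nehari level $M(\lambda)$ is attained by an admissible solution for $\lambda<\lambda^*$, and equals $-\infty$ for $\lambda>\lambda^*$. For $\lambda\in(\lambda_1,\lambda^*)$ there is a second admissible solution. These facts can be found in \cite{BT,KQU}.

The interval $\lambda>\lambda^*$ was studied by Bobkov and Tanaka \cite{BT};\footnote{Statements from \cite{BK,BT} are numbered as in the arXiv versions.} see also \cite{QS} for the case $\intO a\varphi^q\,dx<0$. Following \cite[(5.2)]{BT}, let $\Lambda^*$ be the supremum of all $\bar\lambda>\lambda^*$ such that for each $\lambda\in(\lambda^*,\bar\lambda)$ some $u\in\W$ has a neighborhood $K$ with
\begin{equation}\label{eq:well}
\wI(u)=\inf_K\wI<\inf_{\partial K}\wI .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.15]{BT}}]\label{thm:BT}
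Assume that
\begin{equation}\label{eq:BT}
\text{either}\quad\intO a\varphi^q\,dx<0,\qquad\text{or}\quad\intO a\varphi^q\,dx=0\ \text{ and }\ p>2q.
\end{equation}
Then $\lambda^*<\Lambda^*\le\Lambda$. For $\lambda\in(\lambda^*,\Lambda)$ there are an admissible solution of negative energy and a solution $w_\lambda$ of least energy among nonnegative solutions. For $\lambda\in(\lambda^*,\Lambda^*)$ there is also a nonnegative mountain pass solution $v_\lambda$ of negative energy. Each of $v_\lambda$, $w_\lambda$ is positive in at least one component of $\Omega_a^+$.
\end{theorem}

In the second case of \eqref{eq:BT}, $\partial\Omega$ is assumed in \cite{BT} to be connected if $N\ge2$. This is needed only for the improved Poincar\'e inequality of \cite{FT}, which was later shown to hold without it \cite[Theorem 1.2]{BK}. In the opposite direction, \cite[Theorem 1.21]{BT} gives $\Lambda=\lambda_1$ if $\intO a\varphi^q\,dx\ge0$ and
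\begin{equation}\label{eq:Pic}
(q-1)s^p+qs^{p-1}-(p-q)s+(q-p+1)\ge0\quad\text{for all }s\ge0 .
\end{equation}
Condition \eqref{eq:Pic} forces $p<q+1<2q$, see \cite[Lemma 1.6]{BTP}.

Thus, \cite{BT} leaves a gap between \eqref{eq:Pic} and $p>2q$. It also raises the following questions explicitly, in Remarks 1.17, 1.16, and 1.13, respectively. Is $\Lambda^*=\Lambda$? Are $v_\lambda$ and $w_\lambda$ admissible? Is $M(\lambda_1)$ attained if $\intO a\varphi^q\,dx=0$ and $p=2q$?

For $p=2$ and Neumann boundary conditions, Alama \cite{Alama} obtained multiplicity up to $\Lambda$ when the interior of $\{a\ge0\}$ has finitely many components, all of them smooth and connected to $\Omega_a^+$. His proof uses the strong comparison principle. Among more recent works, \cite{B} treats general resonant subhomogeneous perturbations near $\lambda_1$, and \cite{DHI} studies \eqref{eq:P} for $p=2$ and $\lambda\le\lambda^*$. We are not aware of answers to the above questions in the literature.

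\subsection{Statements of main results}

The first question is decided by the first eigenvalue of the zero set of the weight,
\[
\lz:=\inf\big\{\|\nabla u\|_p^p:\ u\in\W,\ \|u\|_p=1,\ au=0\text{ a.e.\ in }\Omega\big\},\qquad\inf\emptyset:=+\infty .
\]
(For $p=2$ and $a\le0$, the role of this eigenvalue is discussed in \cite{DHI}.) The only hypothesis of the next theorem is that the interval $(\lambda^*,\Lambda)$ is nonempty. In particular, the theorem applies under \eqref{eq:BT}.

\begin{theorem}\label{thm:1}
Let $1<q<p$, and let $a$ be any weight such that $\Lambda>\lambda^*$. Then
\[
\lambda^*<\Lambda^*=\min\{\Lambda,\lz\},
\]
and the following assertions hold:
\begin{enumerate}
\item\label{thm:1:1} For any $\lambda\in(\lambda^*,\Lambda]$, \eqref{eq:P} has an admissible solution $u_\lambda$ with $\wI(u_\lambda)<0$.
\item\label{thm:1:2} For any $\lambda\in(\lambda^*,\Lambda^*)$, $u_\lambda$ can be chosen as a local minimum point of $\wI$, and \eqref{eq:P} has a second admissible solution $v_\lambda$ such that $v_\lambda\ge u_\lambda$ and $\wI(u_\lambda)<\wI(v_\lambda)<0$.
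\item\label{thm:1:3} For any $\lambda>\Lambda^*$, $\wI$ has no local minimum points.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:1}
Let $\Lambda>\lambda^*$. Assume that almost every point of $\Omega_a^0$ lies in a component of the interior of $\Omega_a^+\cup\Omega_a^0$ which meets $\Omega_a^+$; for instance, let $|\Omega_a^0|=0$. Then $\Lambda^*=\Lambda$. Hence \eqref{eq:P} has at least two admissible solutions for $\lambda\in(\lambda^*,\Lambda)$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$.
\end{corollary}

One could still hope for two solutions on the whole of $(\lambda^*,\Lambda)$ for every weight. This is false, and the interval in Theorem \ref{thm:1} \ref{thm:1:2} cannot be enlarged.

\begin{theorem}\label{thm:2}
For any $\Omega$, any $1<q<p$, and any $L>0$ there is a weight with $\intO a\varphi^q\,dx<0$ such that $\Lambda^*+L<\Lambda$ and \eqref{eq:P} has exactly one nonzero nonnegative solution for each $\lambda\in[\Lambda^*,\Lambda^*+L]$.
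\end{theorem}

Our second main result closes the gap in the exponents, in every domain. Recall that $\lambda^*=\lambda_1$ for all weights occurring in it.

\begin{theorem}\label{thm:3}
Fix $\Omega$ and $1<q<p$. The following assertions hold:
\begin{enumerate}
\item\label{thm:3:1} $\Lambda>\lambda_1$ for \emph{some} weight with $\intO a\varphi^q\,dx=0$ if and only if \eqref{eq:Pic} fails. The same is true for weights with $\intO a\varphi^q\,dx>0$.
\item\label{thm:3:2} $\Lambda>\lambda_1$ for \emph{every} weight with $\intO a\varphi^q\,dx=0$ if and only if $p>2q$. More precisely, if $p\le2q$, then for some such weight \eqref{eq:P} has no admissible solution for any $\lambda\ge\lambda_1$.
\item\label{thm:3:3} If $p=2q$, then there is a weight $a$ with $\intO a\varphi^q\,dx=0$ such that $M(\lambda_1)$ is not attained for $a$ and is attained for $-a$.
\end{enumerate}
\end{theorem}

\begin{remark}
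The ``only if'' part of \ref{thm:3:1} and the ``if'' part of \ref{thm:3:2} are the results of \cite{BT} quoted above; we prove the converses. Condition \eqref{eq:Pic} fails for all $p\ge q+1$. It also fails for some $p<2$: take $p=1.5$, $q=1.01$, $s=100$. So existence beyond $\lambda_1$ for resonant weights occurs for the singular $p$-Laplacian, too.
\end{remark}

We add two complements. In \cite[Theorem 1.18]{BT}, three nonnegative solutions, two of them admissible, are found to the left of $\lambda_1$ when $p>2q$ and $a$ is a small positive perturbation of a resonant weight. The first assertion below contains this result. By Theorem \ref{thm:3} \ref{thm:3:1}, it applies to suitable weights whenever \eqref{eq:Pic} fails. The second assertion confirms the expectation of \cite[Remark 1.16]{BT} about $w_\lambda$ near $\lambda^*$.

\begin{proposition}\label{prop:4}
The following assertions hold:
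\begin{enumerate}
\item\label{prop:4:1} Let $\Lambda>\lambda_1$. Assume that either $\intO a\varphi^q\,dx>0$, or $\intO a\varphi^q\,dx=0$ and $p<2q$. Then \eqref{eq:P} has three admissible solutions of negative energy for all $\lambda<\lambda_1$ close to $\lambda_1$.
\item\label{prop:4:2} Let \eqref{eq:BT} hold, and let $\lambda>\lambda^*$ be close to $\lambda^*$. Then any solution of least energy among nonnegative solutions is a local minimum point of $\wI$, and hence is admissible.
\end{enumerate}
\end{proposition}

\begin{remark}
We do not decide whether $w_\lambda$ remains admissible for $\lambda$ far from $\lambda^*$.
\end{remark}

Section \ref{sec:aux} contains the tools. Theorem \ref{thm:1}, Corollary \ref{cor:1}, and Proposition \ref{prop:4} are proved in Section \ref{sec:mult}, Theorem \ref{thm:2} in Section \ref{sec:example}, and Theorem \ref{thm:3} in Section \ref{sec:exp}.

\section{Auxiliary results}\label{sec:aux}

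We write $p'=p/(p-1)$, $u\wedge v=\min\{u,v\}$, $u\vee v=\max\{u,v\}$, and denote by $c,C$ positive constants. For $X,Y\in\mathbb{R}^N$ we set $A(X):=|X|^{p-2}X$ and
\[
R(X,Y):=\frac1p|X|^p-A(Y)\cdot X+\frac1{p'}|Y|^p,\qquad Q(X,Y):=(A(X)-A(Y))\cdot(X-Y).
\]
Then $R\ge0$ and $Q(X,Y)=R(X,Y)+R(Y,X)$. It is well known that
\begin{equation}\label{eq:Q}
c\,(|X|+|Y|)^{p-2}|X-Y|^2\le Q(X,Y)\le C\,(|X|+|Y|)^{p-2}|X-Y|^2 .
\end{equation}

\subsection{Known facts}

Solutions of \eqref{eq:P} are bounded by Moser's iteration and belong to $C^{1,\beta}(\oO)$ by \cite{Lieberman}. The strong maximum principle and the Hopf lemma \cite{Vazquez} apply wherever $-\Delta_pu\ge0$. In particular, $\nabla\varphi\ne0$ on $\partial\Omega$. The classical Picone inequality \cite{AH} states that $A(\nabla u)\cdot\nabla(\phi^p/u^{p-1})\le|\nabla\phi|^p$ for $u>0$ and $\phi\ge0$, with equality throughout a domain only if $\phi/u$ is constant. We also use the following facts.

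\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} Any local minimum point of $\wI$ is an admissible solution of negative energy. So is $|u|$ for any minimizer $u$ of $M(\lambda)$. See \cite[Lemmas 2.11, 2.14, Proposition 1.3]{BT}.
\item\label{F2} Let $\bar u\in C_0^1(\oO)$ be a nonnegative supersolution of \eqref{eq:P}, positive in $\Omega_a^+$. Then $\wI$ attains its minimum over $[0,\bar u]:=\{u\in\W:0\le u\le\bar u\}$, and any minimizer is an admissible solution of negative energy. See \cite[Section 5.1.2]{BT}.
\item\label{F3} Let $u_n\ge0$ solve $(P_{\lambda_n})$, and let $\lambda_n\to\lambda$. Along a subsequence, either $u_n$ converges in $\W$ to a solution of \eqref{eq:P}, or $\lambda=\lambda_1$, $\|\nabla u_n\|_p\to+\infty$, and $u_n/\|\nabla u_n\|_p\to\varphi$ in $\W$. See \cite[Lemmas 2.21, 2.23]{BT}. The regularity estimates are uniform for the normalized sequence, so the last convergence holds in $C^1(\oO)$.
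\item\label{F4} If $\lambda>\lambda^*$, then $E_\lambda(e)<0<\intO ae^q\,dx$ for some nonnegative $e\in\W$. See \cite[Proposition 2.1]{BT}.
\item\label{F5} If $\intO a\varphi^q\,dx>0$, or if $\intO a\varphi^q\,dx=0$ and $p<2q$, then $M(\lambda_1)=-\infty$. See \cite[Theorem 1.11]{BT}.
\item\label{F6} If $p>2$, then $E_{\lambda_1}(\varphi+v)\ge c\|v\|_2^2$ for all $v\in\W$ with $\intO v\varphi\,dx=0$. See \cite{FT} and \cite[Theorem 1.2, Lemma 2.1]{BK}.
\end{enumerate}

\subsection{A coercive Picone inequality}

For $r>0$ and $X,Y\in\mathbb{R}^N$, let
\[
D(r,X,Y):=\frac1p|X|^p-r^{q-1}A(Y)\cdot X+\Big(\frac{q-1}{q}\,r^q+\frac1q-\frac1p\Big)|Y|^p .
\]
For positive functions $u$ and $v$, differentiation gives
\begin{equation}\label{eq:D}
\frac1p|\nabla v|^p-\frac1p|\nabla u|^p-A(\nabla u)\cdot\nabla\Big(\frac{v^q-u^q}{q\,u^{q-1}}\Big)=D\Big(\frac vu,\nabla v,\nabla u\Big).
\end{equation}
The inequality $D\ge0$ is the Picone inequality of Brasco and Franzina \cite{BF}. We need the additional fact that $D$ controls both gradients as soon as $v/u$ stays above a constant larger than $1$.

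\begin{lemma}\label{lem:D}
We have $D\ge0$. For any $\delta>0$ there is $c_\delta>0$ such that $D(r,X,Y)\ge c_\delta(|X|^p+|Y|^p)$ whenever $r\ge1+\delta$.
\end{lemma}
\begin{proof}
Put $\theta=p'(q-1)/q\in(0,1)$, $d(r)=(\theta r^q+1-\theta)r^{-q\theta}$, and $Y_r=r^{(q-1)/(p-1)}Y$. Then
\[
D(r,X,Y)=R(X,Y_r)+\frac{d(r)-1}{p'}\,|Y_r|^p .
\]
The function $d$ decreases on $(0,1]$ and increases strictly on $[1,+\infty)$, and $d(1)=1$. Hence $D\ge0$, and $D\ge R(X,Y_r)+c|Y_r|^p$ for $r\ge1+\delta$. The last expression is a continuous $p$-homogeneous function of $(X,Y_r)$ which vanishes only at the origin. Since $|Y_r|\ge|Y|$, the claim follows.
\end{proof}

The next lemma is a comparison form of the uniqueness of admissible solutions for $\lambda=0$, cf.\ \cite{BPT,KQU}. We include the short proof.

\begin{lemma}\label{lem:comp}
Let $g\in C(\oO)$, and let nonnegative $z,u\in C_0^1(\oO)$ satisfy $-\Delta_pz\le gz^{q-1}$ and $-\Delta_pu\ge gu^{q-1}$ weakly in $\Omega$. If $u>0$ at all points of $\Omega$ where $g>0$, then $z\le u$.
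\end{lemma}
\begin{proof}
For $\eps\in(0,1)$ put $z_\eps=z+\eps$, $u_\eps=u+\eps$, and $\omega=(z_\eps^q-u_\eps^q)_+/q$. We test the two inequalities with $\omega z_\eps^{1-q}$ and $\omega u_\eps^{1-q}$, respectively, and subtract. Using \eqref{eq:D} twice and dropping one nonnegative term, we get
\[
\int_{\{z>u\}}D\Big(\frac{z_\eps}{u_\eps},\nabla z,\nabla u\Big)dx\le\intO g\Big[\Big(\frac z{z_\eps}\Big)^{q-1}-\Big(\frac u{u_\eps}\Big)^{q-1}\Big]\omega\,dx .
\]
As $\eps\to0$, the right-hand side tends to $\frac1q\int_{\{u=0\}}gz^q\,dx\le0$. On the set $\{z>u+\delta\}$, $\delta>0$, we have $z_\eps/u_\eps\ge1+\delta/(1+\|u\|_\infty)$, so $\nabla z=\nabla u=0$ there by Lemma \ref{lem:D}. Thus $\nabla(z-u)_+=0$ a.e., and $z\le u$.
\end{proof}

\section{Multiplicity after \texorpdfstring{$\lambda^*$}{lambda*}. Proof of Theorem \ref{thm:1}}\label{sec:mult}

The general scheme (minimization below a supersolution, then a mountain pass) is that of \cite{ABC}. The idea of proving local minimality by splitting off the part of a competitor which lies above the supersolution goes back to \cite{Alama}. The new ingredient is Lemma \ref{lem:barrier}, which takes the place of the strong comparison principle and needs no information on the dead core.

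In Sections \ref{sec:loc} and \ref{sec:mp} we assume that
\begin{equation}\label{eq:standing}
\bar u\text{ is an admissible solution of }(P_{\bar\lambda})\quad\text{and}\quad0<\lambda<\min\{\bar\lambda,\lz\}.
\end{equation}

\subsection{Local minimizer}\label{sec:loc}

\begin{lemma}\label{lem:barrier}
There is $\rho>0$ such that $\wI(v)>\wI(\bar u)$ for any $v\in\W$ with $v\ge\bar u$ and $0<\|v-\bar u\|_p\le\rho$.
\end{lemma}
\begin{proof}
Let $Z=\{x\in\Omega:\bar u(x)=0\}$. On $Z$ we have $a\le0$ and $\nabla\bar u=0$. Take $v\in\W$ with $v\ge\bar u$, and $\eps>0$. The function $((v+\eps)^q-(\bar u+\eps)^q)/(q(\bar u+\eps)^{q-1})$ belongs to $W_0^{1,1}(\Omega)$. Since $\bar u\in C^1(\oO)$, it is a valid test function for $(P_{\bar\lambda})$, and \eqref{eq:D} gives
\begin{align*}
\frac{\|\nabla v\|_p^p-\|\nabla\bar u\|_p^p}p&=\intO D\Big(\frac{v+\eps}{\bar u+\eps},\nabla v,\nabla\bar u\Big)dx\\
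&\quad+\intO(\bar\lambda\bar u^{p-q}+a)\Big(\frac{\bar u}{\bar u+\eps}\Big)^{q-1}\frac{(v+\eps)^q-(\bar u+\eps)^q}q\,dx .
\end{align*}
Let $\eps\to0$. By Fatou's lemma and dominated convergence,
\begin{equation}\label{eq:gap}
\wI(v)-\wI(\bar u)\ge\int_{\Omega\setminus Z}\Big[D\Big(\frac v{\bar u},\nabla v,\nabla\bar u\Big)+h\Big]dx+\int_Z\Big[\frac{|\nabla v|^p-\lambda v^p}p+\frac{|a|v^q}q\Big]dx,
\end{equation}
where
\[
h:=\int_{\bar u}^{v}t^{q-1}\big(\bar\lambda\bar u^{p-q}-\lambda t^{p-q}\big)\,dt .
\]
Define $\delta>0$ by $\lambda(1+2\delta)^{p-q}=\bar\lambda$, and put $z=(v-(1+\delta)\bar u)_+\in\W$. Where $\bar u<v\le(1+2\delta)\bar u$, we have $h>0$. Where $v>(1+2\delta)\bar u$, we have $v\le(1+2\delta)z/\delta$, and so $h\ge-\lambda v^p/p\ge-Cz^p$. Moreover, $D(v/\bar u,\nabla v,\nabla\bar u)\ge c|\nabla z|^p$ a.e.\ in $\Omega\setminus Z$ by Lemma \ref{lem:D}, and $z=v$, $\nabla z=\nabla v$ a.e.\ in $Z$. The constants do not depend on $v$.

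Suppose that the lemma is false. Then there are $v_n\ge\bar u$, $v_n\ne\bar u$, such that $\wI(v_n)\le\wI(\bar u)$ and $v_n\to\bar u$ in $L^p(\Omega)$ and a.e. The corresponding functions $z_n$ are nonzero, since otherwise the right-hand side of \eqref{eq:gap} would be positive. Put $t_n=\|z_n\|_p\to0$ and $y_n=z_n/t_n$. Multiplying \eqref{eq:gap} by $pt_n^{-p}$, we obtain
\begin{equation}\label{eq:yn}
c\int_{\Omega\setminus Z}|\nabla y_n|^p\,dx+\int_Z|\nabla y_n|^p\,dx+t_n^{q-p}\int_Z|a|y_n^q\,dx\le\lambda\int_Zy_n^p\,dx+C\int_{\Omega\setminus Z}y_n^p\,dx .
\end{equation}
Hence $\{y_n\}$ is bounded in $\W$. Along a subsequence, $y_n\to y$ weakly in $\W$, strongly in $L^p(\Omega)$, and a.e., with $\|y\|_p=1$. At almost every point of $\Omega\setminus Z$ we have $v_n<(1+\delta)\bar u$ for large $n$. Therefore $y=0$ and $\nabla y=0$ a.e.\ in $\Omega\setminus Z$. Since $t_n^{q-p}\to+\infty$, \eqref{eq:yn} now yields $ay=0$ a.e.\ in $\Omega$ and $\|\nabla y\|_p^p\le\lambda$. This contradicts $\lambda<\lz$.
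\end{proof}

We will repeatedly use the identity
\begin{equation}\label{eq:lattice}
\wI(v)+\wI(w)=\wI(v\wedge w)+\wI(v\vee w),\qquad v,w\in\W .
\end{equation}
As $\bar u$ is a supersolution of \eqref{eq:P}, \ref{F2} provides a minimizer $u$ of $\wI$ over $[0,\bar u]$. With $\rho$ from Lemma \ref{lem:barrier}, set
\[
K=\{v\in\W:\|(v-\bar u)_+\|_p\le\rho\},\qquad\Sigma=\{v\in\W:\|(v-\bar u)_+\|_p=\rho\}.
\]
Then $K$ is a neighborhood of $u$, and $\partial K\subset\Sigma$.

\begin{lemma}\label{lem:loc}
We have $\wI(u)=\inf_K\wI<\inf_\Sigma\wI$. In particular, \eqref{eq:well} holds.
\end{lemma}
\begin{proof}
Let $v\in K$. Since $\wI(v\wedge\bar u)\ge\wI((v\wedge\bar u)_+)\ge\wI(u)$, we get from \eqref{eq:lattice} and Lemma \ref{lem:barrier} that
\[
\wI(v)\ge\wI(u)+\wI(v\vee\bar u)-\wI(\bar u)\ge\wI(u),
\]
and the last inequality is strict if $v\in\Sigma$. The set $\Sigma$ is weakly sequentially closed, and $\wI$ is coercive on it because $\|v_+\|_p\le\rho+\|\bar u\|_p$. Thus $\inf_\Sigma\wI$ is attained, and the claim follows.
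\end{proof}

\subsection{Mountain pass solution}\label{sec:mp}

\begin{lemma}\label{lem:mp}
Let $u$ be as above, and let $\lambda\ne\lambda_1$. Assume that some nonnegative $e\in\W$ satisfies $\intO ae^q\,dx>0$ and $\wI(e)<\wI(u)$. Then \eqref{eq:P} has a solution $v\ge u$ with $\wI(u)<\wI(v)<0$.
\end{lemma}
\begin{proof}
\emph{Step 1: a path of negative energy above $u$.} Since $u$ is a solution of negative energy, $\intO au^q\,dx>0$. Let $\xi_s=((1-s)u^q+se^q)^{1/q}$, $s\in[0,1]$; this curve is also used in \cite[Section 5.2]{BT}. We have $|\nabla\xi_s|\le(1-s)^{1/q}|\nabla u|+s^{1/q}|\nabla e|$, and $s\mapsto\xi_s$ is continuous in $\W$ by dominated convergence. As $\intO a\xi_s^q\,dx\ge c>0$, there is $t_0\in(0,1)$ such that $\wI(t_0\xi_s)<0$ for all $s$. For $w\in\{u,e\}$, the function $t\mapsto t^{-q}\wI(tw)$ is monotone, and it is negative near $0$ and at $1$, hence on $(0,1]$.

Going from $u$ to $t_0u$, then along $t_0\xi_s$, and then from $t_0e$ to $e$, we obtain a path $\gamma$ on which $\wI<0$. Since $\gamma\wedge u\in[0,\bar u]$, \eqref{eq:lattice} gives $\wI(\gamma\vee u)\le\wI(\gamma)$. So $\gamma\vee u$ is a continuous path of negative energy from $u$ to $e\vee u$, and $\wI(e\vee u)<\wI(u)$. By Lemma \ref{lem:loc}, $e\vee u\notin K$.

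\emph{Step 2: truncation.} Let $j(x,t)=\lambda(t\vee u(x))^{p-1}+a(x)(t\vee u(x))^{q-1}$ and
\[
J(v)=\wI(u)+\frac{\|\nabla v\|_p^p-\|\nabla u\|_p^p}p-\intO\int_{u(x)}^{v(x)}j(x,t)\,dt\,dx .
\]
Testing the equation for $u$ with $(u-v)_+$, we find that
\[
J(v)=\wI(v\vee u)+\int_{\{v<u\}}R(\nabla v,\nabla u)\,dx .
\]
In particular, $J(v)=\wI(v)$ for $v\ge u$. If $v\in\Sigma$, then $v\vee u\in\Sigma$, and so $\inf_\Sigma J>\wI(u)=J(u)$. If $v$ is a critical point of $J$, then testing the equations for $u$ and $v$ with $(u-v)_+$ gives $\int_{\{v<u\}}Q(\nabla u,\nabla v)\,dx=0$. Thus $v\ge u$, and $v$ solves \eqref{eq:P}.

The functional $J$ satisfies the Palais--Smale condition, cf.\ \cite[Lemma 2.22]{BT}. Indeed, $|j(x,t)-\lambda t_+^{p-1}|\le C(1+|t|^{q-1})$. If a Palais--Smale sequence were unbounded, then by the $(S_+)$-property of the $p$-Laplacian a normalized subsequence would converge to a nonzero solution of $-\Delta_py=\lambda y_+^{p-1}$. Such $y$ is a nonnegative eigenfunction, which is impossible for $\lambda\ne\lambda_1$. Bounded Palais--Smale sequences are precompact, again by the $(S_+)$-property.

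Every path from $u$ to $e\vee u$ meets $\Sigma$. By the mountain pass theorem and Step 1, $J$ has a critical value in $(\wI(u),0)$.
\end{proof}

\subsection{The value of \texorpdfstring{$\Lambda^*$}{Lambda*}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take admissible solutions $u_n$ of $(P_{\lambda_n})$ with $0<\lambda_n\to\Lambda$. Let $z$ be a global minimizer of $\widetilde I_0$; it is admissible by \ref{F1}. Lemma \ref{lem:comp} with $g=a$ gives $u_n\ge z$. Since $\Lambda>\lambda_1$, \ref{F3} provides a solution $\bar u\ge z$ of $(P_\Lambda)$. It is admissible, and it is a supersolution of \eqref{eq:P} for all $\lambda\le\Lambda$. Now \ref{thm:1:1} follows from \ref{F2}.

Let $\lambda^*<\lambda<\min\{\Lambda,\lz\}$. Then \eqref{eq:standing} holds with $\bar\lambda=\Lambda$, and Lemma \ref{lem:loc} gives \eqref{eq:well}. A large multiple of the function from \ref{F4} satisfies the assumptions of Lemma \ref{lem:mp}, which yields $v_\lambda$.

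Next we show that $\wI$ has no local minimum point if $\lambda>\min\{\Lambda,\lz\}$. For $\lambda>\Lambda$ this follows from \ref{F1}. Let $\lambda>\lz$, and let $u$ be a local minimum point, so that $u\ge0$. Choose a nonnegative $\phi\in\W$ with $a\phi=0$ and $E_\lambda(\phi)<0$, and put $\xi_t=(u^p+t\phi^p)^{1/p}$ for $t>0$. By H\"older's inequality, $|\nabla\xi_t|^p\le|\nabla u|^p+t|\nabla\phi|^p$. Together with the uniform convexity of $\W$, this implies that $\xi_t\to u$ in $\W$ as $t\to0$. Since $a\xi_t^q=au^q$, we get $\wI(\xi_t)\le\wI(u)+tE_\lambda(\phi)/p<\wI(u)$, a contradiction.

It remains to check that $\lz>\lambda^*$. If $\lambda^*>\lambda_1$, then Theorem \ref{thm:BT} gives a local minimum point for some $\lambda>\lambda^*$, and $\lz\ge\lambda$ by the previous paragraph. Let $\lambda^*=\lambda_1$. If $\lz$ is finite, then it is attained by a function vanishing in $\Omega_a^+$, and so $\lz>\lambda_1$ by the simplicity of $\lambda_1$. The formula for $\Lambda^*$ and the assertions \ref{thm:1:2}, \ref{thm:1:3} follow.
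\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Let $u$ be an admissible solution of $(P_\Lambda)$. By the strong maximum principle and the assumption, $u>0$ a.e.\ in $\Omega_a^0$. Let $\phi\in\W$ satisfy $a\phi=0$. Testing with $|\phi|^p/(u+\eps)^{p-1}\in W_0^{1,1}(\Omega)$ and using the Picone inequality, we get
\[
\Lambda\intO\Big(\frac u{u+\eps}\Big)^{p-1}|\phi|^p\,dx\le\|\nabla\phi\|_p^p .
\]
Letting $\eps\to0$, we conclude that $\Lambda\le\lz$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:4}}

\ref{prop:4:1} Fix an admissible solution $\bar u$ of $(P_\Lambda)$. Then \eqref{eq:standing} holds for all $\lambda\in(0,\lambda_1)$, and the minimizers $u_\lambda$ over $[0,\bar u]$ satisfy $\wI(u_\lambda)\ge-C$ uniformly in $\lambda$. By \ref{F5}, there is $e\ge0$ with $\intO ae^q\,dx>0$ and $\widetilde I_{\lambda_1}(e)<-C$. Hence $\wI(e)<\wI(u_\lambda)$ for $\lambda<\lambda_1$ close to $\lambda_1$. For such $\lambda$, Lemma \ref{lem:mp} gives a solution $v_\lambda\ge u_\lambda$, and the coercive functional $\wI$ has a global minimizer $w_\lambda$. All three solutions are admissible, and $\wI(w_\lambda)<\wI(u_\lambda)<\wI(v_\lambda)<0$.

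\ref{prop:4:2} Let $K^*$ be the set of nonnegative minimizers of $M(\lambda^*)$, and let $K^*_\delta$ be its closed $\delta$-neighborhood in $\W$. By \cite[Sections 3.2, 5.1.1]{BT}, $K^*\ne\emptyset$, and for some $\delta>0$ and all $\lambda>\lambda^*$ close to $\lambda^*$ the minimum of $\wI$ over $K_\delta^*$ is attained at a solution. Let $\lambda_n\searrow\lambda^*$, and let $w_n$ have the least energy among nonnegative solutions of $(P_{\lambda_n})$. Then, for large $n$,
\begin{equation}\label{eq:wn}
\widetilde I_{\lambda_n}(w_n)\le\min_{K_\delta^*}\widetilde I_{\lambda_n}\le M(\lambda^*)<0 .
\end{equation}
If a subsequence of $\{w_n\}$ converges, then its limit lies in $K^*$, and by \eqref{eq:wn} its terms are eventually local minimum points. So it suffices to exclude the second alternative in \ref{F3}.

In that alternative $\lambda^*=\lambda_1$, whence $\intO a\varphi^q\,dx=0$ and $p>2q$. Write $w_n=t_ny_n$, where $t_n\to+\infty$, $y_n=\varphi+v_n$, $\intO v_n\varphi\,dx=0$, and $v_n\to0$ in $C^1(\oO)$. Then $|v_n|\le\varphi/2$ for large $n$, and therefore
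\[
\Big|\intO ay_n^q\,dx\Big|+\Big|\intO ay_n^{q-p}\varphi^p\,dx\Big|\le C\|v_n\|_2 .
\]
We have $-\Delta_py_n=\lambda_ny_n^{p-1}+t_n^{q-p}ay_n^{q-1}$. Testing with $\varphi^p/y_n^{p-1}$ and using the Picone inequality, we get $\lambda_n-\lambda_1\le Ct_n^{q-p}\|v_n\|_2$. Testing with $y_n$ and using \ref{F6}, we then get $c\|v_n\|_2^2\le E_{\lambda_1}(y_n)\le Ct_n^{q-p}\|v_n\|_2$. Consequently,
\[
|\widetilde I_{\lambda_n}(w_n)|=\frac{p-q}{pq}\,t_n^q\,\Big|\intO ay_n^q\,dx\Big|\le Ct_n^{2q-p}\to0,
\]
which contradicts \eqref{eq:wn}.\qed

\section{Uniqueness after \texorpdfstring{$\Lambda^*$}{Lambda*}. Proof of Theorem \ref{thm:2}}\label{sec:example}

We may assume that $0\in\Omega$, and that $0$ is the midpoint of $\Omega$ if $N=1$. Put $y=|x|^{p'}$ and $m=p/(p-q)$, so that $(m-1)(p-1)=m(q-1)+1$. For $r>0$ let $z_r=(r-y)_+^m$. Then $A(\nabla z_r)=-(mp')^{p-1}(r-y)_+^{m(q-1)+1}x$, and hence
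\begin{equation}\label{eq:zr}
-\Delta_pz_r=g_rz_r^{q-1}\quad\text{in }\mathbb{R}^N,\qquad g_r:=c_1r-c_2y,
\end{equation}
where $c_1=N(mp')^{p-1}$ and $c_2=(N+(m-1)p)(mp')^{p-1}>c_1$. Note that $z_r>0$ where $g_r>0$, and that $z_r^{p-q}\le r^p$.

For small $\eps>0$, the ball $B=\{y<3\eps\}$ is compactly contained in $\Omega$. We define
\[
a=\chi g_\eps,\qquad\text{where}\quad\chi=\min\{1,(3-y/\eps)_+\}^{p-q}.
\]
Thus $\chi=1$ for $y\le2\eps$, the set $\Omega_a^+$ is a ball, and $\Omega_a^0$ is the union of $\Omega\setminus B$ and a sphere. Hence $\lz$ is the first eigenvalue of $\Omega\setminus\overline B$, and it stays bounded as $\eps\to0$. Below, $\eps$ is small and the constants do not depend on it.

\emph{Step 1: the thresholds.} The mean value of $g_1$ over $\{y<2\}$ is $c_1-2c_2N/(N+p')$, which is negative because $(m-1)p>p'$. Since $a\le0$ for $y\ge2\eps$, scaling gives
\[
\eps^{-1-N/p'}\intO a\varphi^q\,dx\le\varphi(0)^q\int_{\{y<2\}}g_1\,dx+o(1)<0 .
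\]
By \eqref{eq:zr}, $z_{2\eps}$ is a supersolution of \eqref{eq:P} if $\lambda(2\eps)^p\le c_1\eps$. So \ref{F2} gives $\Lambda\ge c_12^{-p}\eps^{1-p}>\lz+L$. By Theorem \ref{thm:1}, $\Lambda^*=\lz$, and \eqref{eq:P} has an admissible solution for each $\lambda\in[\lz,\lz+L]$. We fix such $\lambda$ and let $u$ be any nonzero nonnegative solution.

\emph{Step 2: $u=0$ outside $B$.} Let $G$ be a component of $\Omega\setminus\overline B$. There is one component if $N\ge2$, and there are two congruent ones if $N=1$. So the first eigenvalue of $G$ is $\lz$; let $\phi>0$ be its eigenfunction. Suppose that $u\not\equiv0$ in $G$. Since $-\Delta_pu=\lambda u^{p-1}$ in $G$, we have $u>0$ in $G$. We test with $\phi^p/(u+\delta)^{p-1}$ and let $\delta\to0$. By Fatou's lemma,
\[
0\le\int_G\Big[|\nabla\phi|^p-A(\nabla u)\cdot\nabla\Big(\frac{\phi^p}{u^{p-1}}\Big)\Big]dx\le(\lz-\lambda)\int_G\phi^p\,dx\le0 .
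\]
Hence $u$ is a positive multiple of $\phi$ in $G$. By the Hopf lemma, $u=0$ and $\nabla u\ne0$ on $\partial G\cap\partial B$. This is impossible for a nonnegative function of class $C^1(\Omega)$.

\emph{Step 3: $z_\eps\le u\le z_{4\eps/3}$.} By Step 2, $u\in\W(B)$. The first eigenvalue of $B$ exceeds $\lambda$ for small $\eps$, so $\intO au^q\,dx=E_\lambda(u)>0$. As $\Omega_a^+$ is connected, $u$ is admissible by the strong maximum principle. Lemma \ref{lem:comp} with $g=a$ gives $z_\eps\le u$.

Let $\mu=\|u\|_\infty$ and $H=\lambda\mu^{p-1}+c_1\eps\mu^{q-1}$. We have $-\Delta_pu\le H$ and $-\Delta_p(3\eps-y)=N(p')^{p-1}\ge1$. By the weak comparison principle, $u\le H^{1/(p-1)}(3\eps-y)$ in $B$. In particular, $\mu^{p-1}\le(3\eps)^{p-1}H$. For small $\eps$ this yields $\mu\le C\eps^m$, and then $H\le C\eps^{(m-1)(p-1)}$. Therefore $u\le C\eps^m(3-y/\eps)_+$, and so $u^{p-q}\le C\eps^p\chi$. It follows that
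\[
a+\lambda u^{p-q}\le\chi(g_\eps+C\eps^p)\le\chi g_{4\eps/3}.
\]
Lemma \ref{lem:comp} with $g=\chi g_{4\eps/3}$ gives $u\le z_{4\eps/3}$.

\emph{Step 4: uniqueness.} Let $u,v$ be nonzero nonnegative solutions, extended by zero. For $t\in[1,3/2]$ put $u_t(x)=t^mu(t^{-1/p'}x)$. By Step 3, $z_{t\eps}\le u_t\le z_{2\eps}$, and
\[
-\Delta_pu_t=\big(g_{t\eps}+\lambda t^{1-p}u_t^{p-q}\big)u_t^{q-1}.
\]
Since $v\le z_{4\eps/3}\le u_{3/2}$, there is a least $t_0\in[1,3/2]$ with $v\le u_{t_0}$. Suppose that $t_0>1$, and consider
\[
d_t:=g_{t\eps}+\lambda t^{1-p}u_t^{p-q}-g_\eps-\lambda v^{p-q}.
\]
Using $v\le u_{t_0}\le z_{2\eps}$ and $1-t_0^{1-p}\le(p-1)(t_0-1)$, we get
\[
d_{t_0}\ge(t_0-1)\big(c_1\eps-\lambda(p-1)(2\eps)^p\big)>0\quad\text{in }\oO .
\]
By uniform continuity, $d_t\ge0$ for some $t\in(1,t_0)$. Let $g=a+\lambda v^{p-q}$. Then $-\Delta_pv=gv^{q-1}$ and $-\Delta_pu_t\ge gu_t^{q-1}$. At the zeros of $u_t$ we have $g\le g_{t\eps}\le0$ if $y\le2\eps$, and $g=a\le0$ otherwise. Lemma \ref{lem:comp} gives $v\le u_t$, contrary to the choice of $t_0$. Thus $v\le u$, and $u=v$ by symmetry.\qed

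\section{Optimal ranges of exponents. Proof of Theorem \ref{thm:3}}\label{sec:exp}

\subsection{An integral identity}

Both existence and nonexistence are governed by the function
\begin{align}
f(X,Y)&:=(q-1)|X|^p-qA(X)\cdot Y+(p-q)A(Y)\cdot X+(q-p+1)|Y|^p\notag\\
&\phantom{:}=qR(Y,X)-(p-q)R(X,Y),\label{eq:f}
\end{align}
which is the remainder in the generalized Picone inequality of \cite{BTP}. For $|Y|=1$, the left-hand side of \eqref{eq:Pic} equals $f(-sY,Y)$. By \eqref{eq:f} and Taylor's formula, for fixed $Y\ne0$ we have
\begin{equation}\label{eq:Taylor}
f(Y+h,Y)=\frac{2q-p}2\,A'(Y)h\cdot h+o(|h|^2)\quad\text{as }h\to0,
\end{equation}
where the Jacobian matrix $A'(Y)$ is positive definite.

\begin{lemma}\label{lem:id}
Let $a\in C(\oO)$, and let $u$ solve \eqref{eq:P} with $\inf_\Omega u/\varphi>0$. Put $X=\nabla u/u$ and $Y=\nabla\varphi/\varphi$. If $\eta\in C^1(\Omega)$ and both $\eta$ and $\varphi\nabla\eta$ are bounded, then
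\begin{equation}\label{eq:id}
\intO u^{p-q}\varphi^q\Big[\big(\lambda-\lambda_1+f(X,Y)\big)\eta-\big(A(X)-A(Y)\big)\cdot\nabla\eta\Big]dx+\intO a\varphi^q\eta\,dx=0 .
\end{equation}
\end{lemma}
\begin{proof}
The ratio $u/\varphi$ is also bounded from above. Hence $\phi_1=u^{1-q}\varphi^q\eta$ and $\phi_2=u^{p-q}\varphi^{q-p+1}\eta$ are $O(\varphi)$ and have bounded gradients, so they lie in $\W$. We have
\begin{align*}
A(\nabla u)\cdot\nabla\phi_1&=u^{p-q}\varphi^qA(X)\cdot\big[(qY-(q-1)X)\eta+\nabla\eta\big],\\
A(\nabla\varphi)\cdot\nabla\phi_2&=u^{p-q}\varphi^qA(Y)\cdot\big[((p-q)X+(q-p+1)Y)\eta+\nabla\eta\big].
\end{align*}
It remains to test the equations for $u$ and $\varphi$ with $\phi_1$ and $\phi_2$, respectively, and to subtract.
\end{proof}

\subsection{Existence after \texorpdfstring{$\lambda_1$}{lambda1}. Proof of Theorem \ref{thm:3} \ref{thm:3:1}}

If \eqref{eq:Pic} holds, then $\Lambda=\lambda_1$ by \cite[Theorem 1.21]{BT}. Assume that \eqref{eq:Pic} fails. We first construct the solution, and then read off the weight from the equation. For positive $u\in C^1(\Omega)$ equal to $\varphi$ near $\partial\Omega$, let
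\[
\mathcal P(u):=\intO u^{p-q}\varphi^qf\Big(\frac{\nabla u}u,\frac{\nabla\varphi}\varphi\Big)dx .
\]

\emph{Step 1: $\mathcal P$ takes negative values.} We use the oscillating variations familiar from the necessary condition of Weierstrass. Fix $x_0\in\Omega$ with $Y_0:=\nabla\varphi(x_0)/\varphi(x_0)\ne0$. Since \eqref{eq:Pic} fails, $f(Y_0+h,Y_0)<0$ for some $h\in\mathbb{R}^N\setminus\{0\}$. By \eqref{eq:Taylor}, for a small $\theta>0$ we have
\[
\alpha:=\theta f(Y_0+h,Y_0)+f(Y_0-\theta h,Y_0)<0 .
\]
Let $\omega\ge0$ be a continuous $(1+\theta)$-periodic function with slope $1$ on $(0,\theta)$ and slope $-\theta$ on $(\theta,1+\theta)$. The functions $\psi_n(x)=\min\{\omega(nh\cdot x)/n,(1-|x|)_+\}$ are uniformly Lipschitz and supported in the closed unit ball $\overline{B_1}$, and
\[
\int_{\mathbb{R}^N}f(Y_0+\nabla\psi_n,Y_0)\,dx\to\frac{\alpha|B_1|}{1+\theta}<0 .
\]
Mollifying one of them, we get $\psi\in C_0^\infty(\mathbb{R}^N)$ with $\int_{\mathbb{R}^N}f(Y_0+\nabla\psi,Y_0)\,dx<0$. Put $u_0=\varphi\exp(\eps\psi((x-x_0)/\eps))$. Since $f(Y,Y)=0$, a change of variables gives
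\[
\eps^{-N}\mathcal P(u_0)\to\varphi(x_0)^p\int_{\mathbb{R}^N}f(Y_0+\nabla\psi,Y_0)\,dx\quad\text{as }\eps\to0 .
\]
Let $B$ be a ball centered at $x_0$ such that $\overline B\subset\Omega$ and $\nabla\varphi\ne0$ in $\overline B$. By elliptic regularity, $\varphi$ is $C^\infty$ near $\overline B$. We fix $\eps$ so small that $\mathcal P(u_0)<0$ and $u_0-\varphi\in C_0^\infty(B)$.

\emph{Step 2: making $\Delta_pu$ continuous.} This step is needed only for $p<2$. By Sard's theorem, $V=u_0(\{x\in\overline B:\nabla u_0(x)=0\})$ is a compact null subset of $(0,+\infty)$. Take smooth $\chi_n:\mathbb{R}\to[0,1]$ which vanish near $V$ and equal $1$ outside the $1/n$-neighborhood of $V$, and put
\[
u_n(x)=\int_0^{u_0(x)}\chi_n(t)^{1/(p-1)}\,dt .
\]
The field $A(\nabla u_n)=\chi_n(u_0)A(\nabla u_0)$ is smooth in $B$. Outside the support of $u_0-\varphi$ we have $-\Delta_pu_n=\lambda_1\chi_n(\varphi)\varphi^{p-1}-\chi_n'(\varphi)|\nabla\varphi|^p$. Hence $\Delta_pu_n\in C(\oO)$. For large $n$, $u_n$ is positive in $\Omega$ and equals $\varphi$ in a fixed neighborhood of $\partial\Omega$. Moreover, $u_n\to u_0$ uniformly. Since $\nabla u_0=0$ a.e.\ in $u_0^{-1}(V)$, also $\nabla u_n\to\nabla u_0$ boundedly and a.e. Thus $u:=u_n$ satisfies $\mathcal P(u)<0$ for some large $n$.

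\emph{Step 3: the weight.} For $\lambda>\lambda_1$ define $a=u^{1-q}(-\Delta_pu-\lambda u^{p-1})$. Near $\partial\Omega$ we have $a=(\lambda_1-\lambda)\varphi^{p-q}$. So $a\in C(\oO)$, $\Omega_a^-\ne\emptyset$, and $u$ is a positive solution of \eqref{eq:P}. By \eqref{eq:id} with $\eta=1$,
\[
\intO a\varphi^q\,dx=-\mathcal P(u)-(\lambda-\lambda_1)\intO u^{p-q}\varphi^q\,dx .
\]
The right-hand side vanishes for one value $\lambda>\lambda_1$ and is positive for smaller values. In both cases $a$ changes sign, and $\Lambda\ge\lambda>\lambda_1$.\qed

\subsection{A family of weights with a one-sided solution set}

When \eqref{eq:Pic} fails, $f$ changes sign, and the choice $\eta=1$ in \eqref{eq:id} gives no nonexistence. For special weights we will choose $\eta$, depending on $u$, so that the gradient term absorbs the part of $f$ which has the wrong sign. In this subsection we assume that
\[
\text{either}\quad\sigma=1\ \text{ and }\ p\le2q,\qquad\text{or}\quad\sigma=-1\ \text{ and }\ p=2q .
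\]

\begin{lemma}\label{lem:absorb}
For any $L>1$ there is $\kappa>0$ such that
\[
\sigma f(X,Y)+\kappa\,Q(X,sY)\ge0
\]
for all $X,Y\in\mathbb{R}^N$ and all $s\in[1/L,L]$ with $\sigma(s-1)\ge0$. The inequality is strict if $s\ne1$ and $Y\ne0$.
\end{lemma}
\begin{proof}
By \eqref{eq:f}, $|f(X,Y)|\le pQ(X,Y)$. This settles the cases $Y=0$ and $s=1$ for any $\kappa\ge p$. By homogeneity and rotational invariance, we may now assume that $Y$ is a fixed unit vector and $s\ne1$. For $t>0$, the function $f_0(t):=f(tY,Y)$ satisfies $f_0(1)=f_0'(1)=0$ and, cf.\ \cite{BTP},
\[
f_0''(t)=(p-1)t^{p-3}\big(p(q-1)(t-1)+2q-p\big).
\]
Hence $f_0>0$ on $(1,+\infty)$. We claim that there is $c_0\in(0,1]$, independent of $s$, such that
\begin{equation}\label{eq:near}
\sigma f(X,Y)>0\quad\text{whenever}\quad|X-sY|<c_0|s-1| .
\end{equation}

Let $p<2q$, so that $\sigma=1$. By \eqref{eq:Taylor}, $f(\cdot,Y)>0$ in a punctured neighborhood of $Y$. Since also $f_0>0$ on $(1,L]$, there is $\delta\in(0,1)$ such that $f(X,Y)>0$ for all $X\ne Y$ within distance $\delta$ of the segment $[Y,LY]$. So \eqref{eq:near} holds with $c_0=\delta/L$.

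Let $p=2q$. If $t=|X|>1$, then $f(X,Y)=f_0(t)+q(t^{p-2}-1)(t-X\cdot Y)>0$. By homogeneity, $f$ is positive whenever its first argument is longer than the second one. By \eqref{eq:f}, $f(X,Y)=-f(Y,X)$, and so $f(X,Y)<0$ for $|X|<1$. Thus \eqref{eq:near} holds with $c_0=1$.

Finally, if $|X-sY|\ge c_0|s-1|$, then $X\ne sY$ and $|X-Y|\le(1+1/c_0)|X-sY|$. By \eqref{eq:Q}, $|f(X,Y)|\le pQ(X,Y)\le CQ(X,sY)$, and it suffices to take $\kappa>\max\{C,p\}$.
\end{proof}

Let $b\in C^1(\mathbb{R})$ be nonnegative, equal to zero on $(-\infty,\tau_0]$ for some $\tau_0>0$, and positive at $\|\varphi\|_\infty$. Define
\begin{equation}\label{eq:ab}
a_b:=\varphi^{-q}\big(\lambda_1\varphi^{p-1}b(\varphi)-b'(\varphi)|\nabla\varphi|^p\big)\in C(\oO).
\end{equation}
Testing the equation for $\varphi$ with $b(\varphi)\eta$, we get
\begin{equation}\label{eq:div}
\intO a_b\varphi^q\eta\,dx=\intO b(\varphi)A(\nabla\varphi)\cdot\nabla\eta\,dx\quad\text{for all }\eta\in C^1(\Omega).
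\end{equation}
In particular, $\intO a_b\varphi^q\,dx=0$. Since $a_b>0$ at the maximum points of $\varphi$, both $a_b$ and $-a_b$ are weights.

\begin{proposition}\label{prop:field}
Let $a=\sigma a_b$ and $\sigma(\lambda-\lambda_1)\ge0$. Put $r_0=0$ if $\sigma=1$, and $r_0=\|b(\varphi)/\varphi\|_\infty^{1/(p-q)}$ if $\sigma=-1$. Then \eqref{eq:P} has no solution with $\inf_\Omega u/\varphi>r_0$.
\end{proposition}
\begin{proof}
Let $u$ be such a solution, and let $X,Y$ be as in Lemma \ref{lem:id}. The pair $(\varphi,\log(u/\varphi))$ takes values in the compact set
\[
\Pi=[0,\|\varphi\|_\infty]\times[\inf\log(u/\varphi),\sup\log(u/\varphi)].
\]
By the choice of $r_0$, the function
\[
S(\tau,\ell)=\Big(1+\sigma e^{-(p-q)\ell}\,\frac{b(\tau)}\tau\Big)^{1/(p-1)}
\]
is positive and $C^1$ near $\Pi$, with $S=1$ for $\tau\le\tau_0$. Put $s=S(\varphi,\log(u/\varphi))$. Then $\sigma(s-1)\ge0$, $1/L\le s\le L$ for some $L>1$, and
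\[
\sigma b(\varphi)A(\nabla\varphi)=u^{p-q}\varphi^q\big(A(sY)-A(Y)\big).
\]
In view of \eqref{eq:div}, the identity \eqref{eq:id} becomes
\begin{equation}\label{eq:id2}
\intO u^{p-q}\varphi^q\Big[\big(\lambda-\lambda_1+f(X,Y)\big)\eta-\big(A(X)-A(sY)\big)\cdot\nabla\eta\Big]dx=0 .
\end{equation}

We now look for $\eta$ whose gradient is parallel to $X-sY$. Let $F\in C^1(\mathbb{R}^2)$ have compact support and equal $(S-1)/\tau$ on $\Pi$. Denote by $T(\tau,\ell)$ the value at time $0$ of the solution of $d\ell/d\tau=F(\tau,\ell)$ passing through $(\tau,\ell)$. By the differentiable dependence on initial data, $T\in C^1(\mathbb{R}^2)$, $T_\ell>0$, and $T_\tau=-FT_\ell$. Since $\nabla\log(u/\varphi)=X-Y$, we get
\[
\nabla\big[T(\varphi,\log(u/\varphi))\big]=T_\ell\,(X-Y-F\varphi Y)=T_\ell\,(X-sY).
\]
Take $\kappa$ from Lemma \ref{lem:absorb}, and choose $k>0$ with $kT_\ell\ge\kappa$ on $\Pi$. The function $\eta=\exp(-\sigma kT(\varphi,\log(u/\varphi)))$ satisfies the assumptions of Lemma \ref{lem:id}. Substituting it into \eqref{eq:id2} and multiplying by $\sigma$, we obtain
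\[
\intO u^{p-q}\varphi^q\eta\,\Big[\sigma(\lambda-\lambda_1)+\sigma f(X,Y)+kT_\ell\,Q(X,sY)\Big]dx=0 .
\]
By Lemma \ref{lem:absorb}, the integrand is nonnegative, and it is positive on the open set where $b(\varphi)>0$ and $\nabla\varphi\ne0$. This set is nonempty, because the eigenvalue equation prevents $\varphi$ from being constant on an open set. We have reached a contradiction.
\end{proof}

\subsection{Nonexistence after \texorpdfstring{$\lambda_1$}{lambda1}. Proof of Theorem \ref{thm:3} \ref{thm:3:2}}

The case $p>2q$ is covered by Theorem \ref{thm:BT}. Let $p\le2q$. By Proposition \ref{prop:field}, it suffices to find $b$ such that, for $a=a_b$ and $\lambda\ge0$, every admissible solution satisfies $\inf_\Omega u/\varphi>0$.

Since $\nabla\varphi\ne0$ on $\partial\Omega$, there is $\tau_1\in(0,\|\varphi\|_\infty)$ such that $|\nabla\varphi|^p\ge\lambda_1\varphi^{p-1}$ on $\{\varphi\le\tau_1\}$. Fix a smooth $\chi:\mathbb{R}\to[0,1]$ with $\chi=0$ on $(-\infty,\tau_1/2]$ and $\chi=1$ on $[\tau_1,+\infty)$. Let $C_0=\sup_{\tau>0}(\chi'(\tau)+q\chi(\tau)/\tau)$ and $k=(C_0+1)/(q-1)$. For $\tau>0$ define
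\[
h(\tau)=\frac{(ke^{k\tau})^{p-1}}{(e^{k\tau}-1)^{q-1}},\qquad b(\tau)=\tau^q\chi(\tau)h(\tau),
\]
and put $b=0$ for $\tau\le0$. Since $h'/h\le(p-q)k$, \eqref{eq:ab} gives
\[
a_b\ge h(\varphi)\Big[\lambda_1\chi(\varphi)\varphi^{p-1}-\big(C_0+(p-q)k\big)|\nabla\varphi|^p\Big].
\]
The function $z=e^{k\varphi}-1$ satisfies
\[
-\Delta_pz=z^{q-1}h(\varphi)\big[\lambda_1\varphi^{p-1}-(p-1)k|\nabla\varphi|^p\big]
\]
in the weak sense. By the choice of $k$ and $\tau_1$,
\[
a_bz^{q-1}+\Delta_pz\ge z^{q-1}h(\varphi)\big[|\nabla\varphi|^p-\lambda_1(1-\chi(\varphi))\varphi^{p-1}\big]\ge0 .
\]
Thus Lemma \ref{lem:comp} with $g=a_b$ shows that any admissible solution with $\lambda\ge0$ satisfies $u\ge z\ge k\varphi$.\qed

\subsection{The least energy at \texorpdfstring{$\lambda_1$}{lambda1}. Proof of Theorem \ref{thm:3} \ref{thm:3:3}}

Let $p=2q$, and let $b$ be the function just constructed. For the weight $a_b$, the problem $(P_{\lambda_1})$ has no admissible solution. By \ref{F1}, $M(\lambda_1)$ is not attained.

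Consider the weight $-a_b$. Let $\mu_n\nearrow\lambda_1$, and let $u_n\ge0$ be a global minimizer of the coercive functional $\widetilde I_{\mu_n}$. In the second alternative of \ref{F3}, the $C^1$-convergence and the Hopf lemma for $\varphi$ would give $\inf_\Omega u_n/\varphi\to+\infty$. This contradicts Proposition \ref{prop:field} with $\sigma=-1$. Hence a subsequence of $\{u_n\}$ converges in $\W$ to some $u\ge0$. Passing to the limit in $\widetilde I_{\mu_n}(u_n)\le\widetilde I_{\mu_n}(v)$, $v\in\W$, we see that $u$ is a global minimizer of $\widetilde I_{\lambda_1}$. By \ref{F1}, it is a nonzero solution of $(P_{\lambda_1})$. Therefore $u$ satisfies the constraint in the definition of $M(\lambda_1)$ and attains this level.\qed

\small
\begin{thebibliography}{99}

\bibitem{Alama}
Alama, S. (1999). Semilinear elliptic equations with sublinear indefinite nonlinearities. Advances in Differential Equations, 4(6), 813--842.

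\bibitem{AH}
Allegretto, W., \& Huang, Y. (1998). A Picone's identity for the $p$-Laplacian and applications. Nonlinear Analysis, 32(7), 819--830.

\bibitem{ABC}
Ambrosetti, A., Brezis, H., \& Cerami, G. (1994). Combined effects of concave and convex nonlinearities in some elliptic problems. Journal of Functional Analysis, 122(2), 519--543.

\bibitem{BPT}
Bandle, C., Pozio, M. A., \& Tesei, A. (1987). The asymptotic behavior of the solutions of degenerate parabolic equations. Transactions of the American Mathematical Society, 303(2), 487--501.

\bibitem{B}
Bobkov, V. (2026). On the generalized Fredholm alternative for the $p$-Laplacian with resonant subhomogeneous terms. arXiv:2609.25768.

\bibitem{BK}
Bobkov, V., \& Kolonitskii, S. (2023). Improved Friedrichs inequality for a subhomogeneous embedding. Journal of Mathematical Analysis and Applications, 527(1), 127383. arXiv:2210.14111.

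\bibitem{BTP}
Bobkov, V., \& Tanaka, M. (2020). Generalized Picone inequalities and their applications to $(p,q)$-Laplace equations. Open Mathematics, 18(1), 1030--1044.

\bibitem{BT}
Bobkov, V., \& Tanaka, M. (2023). On subhomogeneous indefinite $p$-Laplace equations in the supercritical spectral interval. Calculus of Variations and Partial Differential Equations, 62(1), 22. arXiv:2110.11849.

\bibitem{BF}
Brasco, L., \& Franzina, G. (2014). Convexity properties of Dirichlet integrals and Picone-type inequalities. Kodai Mathematical Journal, 37(3), 769--799.

\bibitem{DHI}
D\'iaz, J. I., Hern\'andez, J., \& Ilyasov, Y. (2026). Compactly supported solutions near a Nehari critical value. arXiv:2608.30578.

\bibitem{FT}
Fleckinger-Pell\'e, J., \& Tak\'a\v{c}, P. (2002). An improved Poincar\'e inequality and the $p$-Laplacian at resonance for $p>2$. Advances in Differential Equations, 7(8), 951--971.

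\bibitem{KQU}
Kaufmann, U., Ramos Quoirin, H., \& Umezu, K. (2021). Uniqueness and positivity issues in a quasilinear indefinite problem. Calculus of Variations and Partial Differential Equations, 60(5), 187.

\bibitem{Lieberman}
Lieberman, G. M. (1988). Boundary regularity for solutions of degenerate elliptic equations. Nonlinear Analysis, 12(11), 1203--1219.

\bibitem{QS}
Ramos Quoirin, H., \& Silva, K. (2023). Local minimizers for a class of functionals over the Nehari set. Journal of Mathematical Analysis and Applications, 519(2), 126851.

\bibitem{Vazquez}
V\'azquez, J. L. (1984). A strong maximum principle for some quasilinear elliptic equations. Applied Mathematics and Optimization, 12, 191--202.

\end{thebibliography}
\end{document}
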